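\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\MA}{\mathrm{MA}}
\newcommand{\PC}{\mathrm{PC}}
\newcommand{\zet}{\mathbb Z}
\newcommand{\bA}{\mathbf A}
\newcommand{\cB}{\mathcal B}
\newcommand{\res}{\restriction}
\newcommand{\cat}{{}^\frown}
\newcommand{\bv}[1]{[\![#1]\!]}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\acc}{acc}
\DeclareMathOperator{\otp}{otp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremi}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\begin{document}

\title[Derived limits in $\sigma$-centered extensions]{Non-vanishing higher derived limits in every $\sigma$-centered extension}
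\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Veli\v{c}kovi\'c and Vignati used weak diamonds to prove that, for each $n\geq1$, the derived limit $\lim^n\bA$ of the Marde\v{s}i\'c--Prasolov system can be nonzero. We show that, over an arbitrary ground model, every atomless $\sigma$-centered forcing notion forces that $\mathfrak d=\aleph_n$ implies $\lim^n\bA\neq0$. In particular, a single Cohen real can replace all the weak diamonds. The method gives a model in which all the groups $\lim^n\bA$ are nonzero and $\mathfrak d=2^{\aleph_0}=\aleph_{\omega+1}$. This is the least possible value, and answers a question of Casarosa and Lambie-Hanson. For $n\geq3$ the main theorem does not extend to $\sigma$-linked forcing: it can fail for a single random real.
\end{abstract}

\keywords{derived limits, $\sigma$-centered forcing, Cohen real, random real}
\subjclass[2020]{03E35, 03E17, 03E75, 18G10}
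\maketitle

\section{Introduction}

The inverse system $\bA$ is indexed by $\omega^\omega$, and its term at $f$ is the free abelian group on the region below the graph of $f$. (Definitions are in \S\ref{S.prel}.) Marde\v{s}i\'c and Prasolov \cite{MP} found that a nonzero group $\lim^n\bA$, for some $n\geq1$, is an obstruction to the additivity of strong homology. Consistently there is no such obstruction (\cite{BLH}, \cite{BHLH}). By Goblot's theorem \cite{Goblot}, $\lim^n\bA=0$ whenever the dominating number $\mathfrak d$ is less than $\aleph_n$, so the critical case for non-vanishing is $\mathfrak d=\aleph_n$.

Dow, Simon and Vaughan \cite{DSV} proved that $\mathfrak d=\aleph_1$ implies $\lim^1\bA\neq0$, and Bergfalk \cite{Bergfalk} proved the consistency of $\lim^2\bA\neq0$. Veli\v{c}kovi\'c and Vignati \cite{VV} reached every degree. They derived $\lim^n\bA\neq0$ from $\mathfrak b=\mathfrak d=\aleph_n$ and the weak diamonds ${\rm w}\diamondsuit(S^k_{k+1})$, for $k<n$, where $S^k_{k+1}$ is the set of ordinals below $\omega_{k+1}$ of cofinality $\omega_k$. The assumption on $\mathfrak b$ was weakened by Casarosa \cite{Cas1} and removed by Casarosa and Lambie-Hanson \cite{CLH}, who also showed that $\mathfrak d=\aleph_n$ alone suffices if the coefficient group $\zet$ is replaced by the free abelian group of rank $\aleph_n$. Bannister \cite{Ban} dispensed with the weak diamond for $k=0$. The remaining ones still imply $2^{\aleph_1}<\dots<2^{\aleph_n}$. For $n=2$ and $\mathfrak d=2^{\aleph_0}=\aleph_2$, Casarosa \cite{Cas2} used $\clubsuit(S^1_2)$ instead.

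Our main result assumes neither guessing principles nor cardinal arithmetic.

\begin{theoremi}\label{T.main}
Every atomless $\sigma$-centered forcing notion forces the following: for every $n\geq1$, if $\mathfrak d=\aleph_n$ then $\lim^n\bA\neq0$, and in fact $|\lim^n\bA|=2^{\aleph_n}$.
\end{theoremi}

For example, adding one Cohen real to any model of $\mathfrak d=2^{\aleph_0}=\aleph_n$ makes $\lim^n\bA$ nonzero. Over any model of $2^{\aleph_0}\geq\aleph_n$ one can force $\lim^n\bA\neq0$ without changing cardinals or the continuum function. In particular, all the weak diamonds above may fail.

Casarosa and Lambie-Hanson \cite{CLH} produced a model of $\mathfrak d=\aleph_{\omega+2}$ in which $\lim^n\bA\neq0$ for all $n\geq2$. Goblot's theorem gives the lower bound $\aleph_{\omega+1}$ for $\mathfrak d$ in such a model, and they asked whether it can be attained. Bannister and Moore \cite{BM} added the degree $n=1$, again with $\mathfrak d=\aleph_{\omega+2}$. We attain the lower bound, using their forcing for the degree $n=1$.

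\begin{theoremi}\label{T.all}
It is relatively consistent with $\ZFC$ that $\mathfrak b=\mathfrak d=2^{\aleph_0}=\aleph_{\omega+1}$ and $\lim^n\bA\neq0$ for every $n\geq1$.
\end{theoremi}

One may ask whether the conclusion of Theorem~\ref{T.main} holds outright, or at least after any forcing with a strong enough chain condition that adds a real. Both answers are negative.

\begin{theoremi}\label{T.random}
Let $n\geq3$, and assume $\MA_{\aleph_2}$ and $\mathfrak d=\aleph_n$. After adding one random real, $\mathfrak d=\aleph_n$ and $\lim^n\bA=0$.
\end{theoremi}

Thus, for each $n\geq3$, ``$\sigma$-centered'' cannot be weakened even to ``$\sigma$-$m$-linked for every $m$''. We do not decide whether $\mathfrak d=\aleph_2$ alone implies $\lim^2\bA\neq0$. The contrast between Theorems~\ref{T.main} and~\ref{T.random} parallels that for Souslin trees: a Cohen real always adds one (Shelah \cite{Shelah}), while a random real added to a model of $\MA_{\aleph_1}$ does not (Laver \cite{Laver}).

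The proof of Theorem~\ref{T.main} has two parts. The first, in $\ZFC$, finds a large set of places at which the values of a coherent family can be prescribed freely. It adapts the recursions of \cite{Bergfalk}, \cite{VV}, \cite{CLH} and \cite{Ban}. The second chooses the values. For large free coefficient groups one can do this by comparing supports, as in the proofs of Mitchell's theorem \cite{Mitchell} in \cite[\S2]{VV} and of \cite[Theorem~A(1)]{CLH}. Our point is that the group of \emph{names} for integers is large, and that for $\sigma$-centered forcing the supports of names can detect equality modulo finite sets. A related passage between large coefficient groups and forcing occurs in the work of Bergfalk, Lambie-Hanson and \v{S}aroch \cite{BLS} on Whitehead's problem.

In \S\ref{S.prel} we recall coherent families. In \S\ref{S.A} we state a combinatorial principle and deduce non-vanishing from it. In \S\ref{S.force} we show that $\sigma$-centered forcing adds the principle, and prove Theorems~\ref{T.main} and~\ref{T.all}. Theorem~\ref{T.random} is proved in \S\ref{S.random}.

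\section{Preliminaries: coherent families and derived limits}\label{S.prel}

Fix a countably infinite set $X$ and a nonzero abelian group $G$. For $a\subseteq X$, let $G^{(a)}$ be the group of finitely supported functions from $a$ to $G$, and let $Q(a)=G^a/G^{(a)}$. We write $\subseteq_*$ and $=_*$ for inclusion and equality modulo finite sets. If $b\subseteq_*a$, there is a restriction map $Q(a)\to Q(b)$, written $x\mapsto x\res b$. We put $\mathfrak c=2^{\aleph_0}$.

If $D\subseteq\mathcal P(X)$ is directed under inclusion, the groups $G^{(a)}$, for $a\in D$, and the restriction maps form an inverse system $\bA_D[G]$. When $X=\omega\times\omega$ and $D$ consists of the sets
\[
a_f=\{(i,j)\colon j\leq f(i)\},\qquad f\in\omega^\omega,
\]
we write $\bA[G]$. The system $\bA$ is $\bA[\zet]$.

For a tuple $\tau$, let $\tau^i$ be the result of deleting its $i$-th entry, counting from $0$. Let $\bigcap\tau$ be the intersection of its entries, with $\bigcap\emptyset=X$.

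\begin{definition}
Let $D\subseteq\mathcal P(X)$ and $n\geq0$. An \emph{$n$-family on $D$} is a sequence $x=(x_\sigma\colon\sigma\in D^n)$ with $x_\sigma\in Q(\bigcap\sigma)$, which vanishes on tuples with a repeated entry and changes sign when two entries are exchanged. Its coboundary is the $(n+1)$-family
\[
(\delta x)_\tau=\sum_{i\leq n}(-1)^i\,x_{\tau^i}\res\textstyle\bigcap\tau.
\]
For $n\geq1$, we call $x$ \emph{coherent} if $\delta x=0$, and \emph{trivial} if $x=\delta y$ for some $(n-1)$-family $y$. Let $H^n(D)$ be the group of coherent $n$-families modulo the trivial ones.
\end{definition}

The word \emph{cofinal}, applied to families of sets, refers to $\subseteq_*$. We use the following standard facts, for which see \cite[\S2]{CLH}. The last is a form of Goblot's theorem.

\begin{theorem}\label{facts}
Let $n\geq1$ and $D\subseteq\mathcal P(X)$.
\begin{enumerate}
\item If $D$ is directed under inclusion, then $\lim^n\bA_D[G]\cong H^n(D)$.
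\item If $D'\subseteq D$ is cofinal, then every coherent $n$-family on $D'$ extends to one on $D$, and restriction induces an isomorphism $H^n(D)\cong H^n(D')$.
\item If $D$ has a cofinal subset of size less than $\aleph_n$, then $H^n(D)=0$.\qed
\end{enumerate}
\end{theorem}

An $n$-family on $D$ can be \emph{extended by zero} to any $D'\supseteq D$, by assigning $0$ to all new tuples. If $n\geq1$ and $w$ is obtained in this way, then
\begin{equation}\label{eq.zero}
(\delta w)_{g\cat\sigma}=w_\sigma\res(g\cap\textstyle\bigcap\sigma)\qquad\text{for } g\in D'\setminus D\text{ and }\sigma\in D^n.
\end{equation}
A \emph{tower} is a well-ordered, strictly $\subseteq_*$-increasing sequence of subsets of $X$.

\section{The inverse system $\bA$}\label{S.A}

The following point-countability principle takes the place of the weak diamonds. It does not depend on the choice of the countably infinite set $X$.

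\medskip
\begin{description}
\item[$\PC_\kappa(G)$] \emph{For every sequence $(b_t\colon t\in T)$ of infinite subsets of $X$ with $|T|\leq\kappa$, there are subgroups $N_t$ of $G^X$ such that
\begin{itemize}
\item every element of $G^X$ lies in $N_t$ for all but countably many $t$,
\item for every $t$, the restriction map $N_t\to Q(b_t)$ is not onto.
\end{itemize}}
\end{description}
\medskip

We apply it to the following objects. Largeness is modelled on Kuratowski's free set theorem \cite{Kur}.

\begin{definition}
Let $n\geq1$ and $\cB\subseteq D^n$.
\begin{enumerate}
\item $\cB$ is \emph{large} if, whenever a countable set $K(\sigma)$ is assigned to each $\sigma\in D^{n-1}$, there is $\tau\in\cB$ such that $\tau\notin K(\tau^i)$ for all $i<n$.
\item A sequence $(b_\tau\colon\tau\in\cB)$ of infinite sets $b_\tau\subseteq\bigcap\tau$ is an \emph{$n$-frame on $D$} if, for every choice of $e_\tau\in Q(b_\tau)$, there is a coherent $n$-family $x$ on $D$ such that $x_\tau\res b_\tau=e_\tau$ for all $\tau\in\cB$.
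\end{enumerate}
\end{definition}

Largeness passes to supersets and does not depend on the ambient family $D$. A subset of $D^1$ is large if and only if it is uncountable.

\begin{lemma}\label{L.criterion}
Assume $\PC_\kappa(G)$. Let $(b_\tau\colon\tau\in\cB)$ be an $n$-frame on $D$ with $|\cB|\leq\kappa$. If $\cB$ is a union of $\lambda$ pairwise disjoint large sets, then $|H^n(D)|\geq2^\lambda$.
\end{lemma}

\begin{proof}
Take subgroups $N_\tau$ given by $\PC_\kappa(G)$, and choose $e_\tau\in Q(b_\tau)$ outside the image of $N_\tau$. Let $\cB^\alpha$, for $\alpha<\lambda$, be the large pieces. For $Y\subseteq\lambda$, choose a coherent $x^Y$ such that $x^Y_\tau\res b_\tau$ equals $e_\tau$ if $\tau\in\bigcup_{\alpha\in Y}\cB^\alpha$, and equals $0$ for all other $\tau\in\cB$.

Suppose that $\alpha\in Y\setminus Y'$ and $x^Y-x^{Y'}=\delta y$. For $\sigma\in D^{n-1}$, pick $\psi_\sigma\in G^X$ whose restriction represents $y_\sigma$, and let
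\[
K(\sigma)=\{\tau\in\cB\colon\psi_\sigma\notin N_\tau\}.
\]
These sets are countable. Hence there is $\tau\in\cB^\alpha$ with $\psi_{\tau^i}\in N_\tau$ for every $i<n$. Then $\sum_{i<n}(-1)^i\psi_{\tau^i}$ lies in $N_\tau$ and restricts to $e_\tau$, a contradiction. So the classes of the $x^Y$ are distinct.
\end{proof}

\begin{lemma}\label{L.large}
Let $n\geq2$, let $\kappa$ be regular and uncountable, and let $(D_\xi\colon\xi<\kappa)$ be a continuous increasing chain of families of size less than $\kappa$. Let $S\subseteq\kappa$ be stationary. For $\xi\in S$, let $g_\xi\in D_{\xi+1}\setminus D_\xi$, and let $\cB_\xi\subseteq D_\xi^{n-1}$ be large. Then $\{g_\xi\cat\sigma\colon\xi\in S,\ \sigma\in\cB_\xi\}$ is large.
\end{lemma}

\begin{proof}
Let $K$ be given. For each $\sigma$, there are only countably many $\eta$ such that some tuple in $K(\sigma)$ begins with $g_\eta$. For club many $\xi$, all these $\eta$ are below $\xi$ whenever $\sigma\in D_\xi^{n-1}$. Fix such a $\xi\in S$. For $\rho\in D_\xi^{n-2}$ let
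\[
K'(\rho)=\{\sigma\in\cB_\xi\colon g_\xi\cat\sigma\in K(g_\xi\cat\rho)\}.
\]
Choose $\sigma\in\cB_\xi$ with $\sigma\notin K'(\sigma^i)$ for all $i<n-1$, and put $\tau=g_\xi\cat\sigma$. Then $\tau\notin K(\tau^0)$ by the choice of $\xi$, and $\tau\notin K(\tau^i)$ for $i>0$ by the choice of $\sigma$.
\end{proof}

To build frames in the absence of a scale, we work modulo an auxiliary ideal $\mathcal J$ on $X$ containing the finite sets. We say that $h\subseteq X$ is a \emph{$\mathcal J$-bound} of a family $E$ if $a\setminus h\in\mathcal J$ for all $a\in E$. The bound is \emph{strict} if also $h\setminus a\notin\mathcal J$ for all $a\in E$.

\begin{definition}
A family $D$ is \emph{$n$-good} for $\mathcal J$ if $|D|\leq\aleph_n$, every countable subset of $D$ has a $\subseteq_*$-upper bound in $D$, and every subset of $D$ of size less than $\aleph_n$ has a strict $\mathcal J$-bound in $D$.
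\end{definition}

\begin{proposition}\label{P.frame}
Let $n\geq1$, let $D$ be $n$-good for $\mathcal J$, and let $h$ be a $\mathcal J$-bound of $D$. Then there is an $n$-frame $(b_\tau\colon\tau\in\cB)$ on $D$ such that every $b_\tau$ is a subset of $h$, and $\cB$ is a union of $\aleph_n$ pairwise disjoint large sets.
\end{proposition}

\begin{proof}
We use induction on $n$. Suppose first that $n=1$, and write $D=\{d_\alpha\colon\alpha<\omega_1\}$. Recursively choose $c_\alpha,g_\alpha\in D$ such that
\[
d_\beta\cup g_\beta\subseteq_*c_\alpha\ \text{ for }\beta<\alpha,\qquad c_\alpha\subseteq_*g_\alpha,\qquad g_\alpha\setminus c_\alpha\notin\mathcal J.
\]
The $g_\alpha$ form a tower cofinal in $D$. Let $\cB=\{g_\alpha\colon\alpha<\omega_1\}$ and $b_{g_\alpha}=(h\cap g_\alpha)\setminus c_\alpha$. Since $g_\alpha\setminus h\in\mathcal J$, the set $b_{g_\alpha}$ is not in $\mathcal J$, so it is infinite. It is almost disjoint from $g_\beta$ for $\beta<\alpha$.

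Given values $e_\alpha\in Q(b_{g_\alpha})$, we define a coherent family $(x_{g_\alpha})$ by recursion. At stage $\alpha$, Theorem~\ref{facts}(3) gives $y\in Q(X)$ which restricts to $x_{g_\beta}$ for all $\beta<\alpha$. Let $x_{g_\alpha}$ agree with $e_\alpha$ on $b_{g_\alpha}$ and with $y$ on the rest of $g_\alpha$. This preserves coherence, and the resulting family extends to $D$ by Theorem~\ref{facts}(2). So we have a frame, and $\cB$ splits into $\aleph_1$ uncountable sets.

Now let $n\geq2$. Write $D$ as the union of a continuous increasing chain $(D_\xi\colon\xi<\omega_n)$ with $D_0=\emptyset$ and $|D_\xi|\leq\aleph_{n-1}$, such that $D_{\xi+1}$ contains
\begin{itemize}
\item a strict $\mathcal J$-bound $g_\xi$ of $D_\xi$, and
\item a $\subseteq_*$-upper bound of each countable subset of $D_\xi$.
\end{itemize}
The second requirement can be met because $([\omega_{n-1}]^{\leq\aleph_0},\subseteq)$ has cofinality $\aleph_{n-1}$. Strictness gives $g_\xi\notin D_\xi$.

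Let $S=S^{n-1}_n$. If $\xi\in S$, every subset of $D_\xi$ of size less than $\aleph_{n-1}$ lies in some $D_\eta$ with $\eta<\xi$. Hence $D_\xi$ is $(n-1)$-good, and $h\cap g_\xi$ is a $\mathcal J$-bound of it. By induction there is an $(n-1)$-frame $(b^\xi_\sigma\colon\sigma\in\cB_\xi)$ on $D_\xi$ such that $\cB_\xi$ is large and $b^\xi_\sigma\subseteq h\cap g_\xi$. Put
\begin{equation}\label{eq.frame}
\cB=\{g_\xi\cat\sigma\colon\xi\in S,\ \sigma\in\cB_\xi\},\qquad b_{g_\xi\cat\sigma}=b^\xi_\sigma.
\end{equation}
Splitting $S$ into $\aleph_n$ stationary sets splits $\cB$ into $\aleph_n$ large sets, by Lemma~\ref{L.large}.

Given values $e_\tau\in Q(b_\tau)$, we define a coherent $n$-family $x$ on $D_\xi$ by recursion on $\xi$, taking unions at limits. Suppose $x$ is defined on $D_\xi$. By Theorem~\ref{facts}(3) it equals $\delta y$ there, for some $y$. If $\xi\notin S$, let $z=0$. If $\xi\in S$, choose a coherent $(n-1)$-family $z$ on $D_\xi$ such that
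\begin{equation}\label{eq.twist}
z_\sigma\res b^\xi_\sigma=e_{g_\xi\cat\sigma}-y_\sigma\res b^\xi_\sigma\qquad\text{for all }\sigma\in\cB_\xi.
\end{equation}
Extend $y+z$ by zero to a family $w$ on $D_{\xi+1}$, and let $x=\delta w$ on $D_{\xi+1}$. This is coherent, and it extends the previous part because $\delta z=0$. By \eqref{eq.zero} and \eqref{eq.twist}, it has the prescribed value at each $g_\xi\cat\sigma\in\cB$.
\end{proof}

The next lemma restates Canjar's theorem \cite{Canjar} that some ultrapower of $\omega$ has cofinality $\cof(\mathfrak d)$. We give the short proof of the case we need.

\begin{lemma}\label{L.canjar}
Suppose $\mathfrak d=\aleph_n$, and let $\{f_\xi\colon\xi<\omega_n\}$ be a dominating family. Then $\{a_{f_\xi}\colon\xi<\omega_n\}$ is $n$-good for some ideal $\mathcal J$.
\end{lemma}

\begin{proof}
We choose nondecreasing $r_\xi\in\omega^\omega$, for $\xi<\omega_n$, such that all finite intersections of the sets
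\[
Y_{\eta\xi}=\{i\colon f_\eta(i)<r_\xi(i)\},\qquad\eta<\xi,
\]
are infinite. At stage $\xi$, consider the functions $i\mapsto\max_{\eta\in F}f_\eta(\min(Y\setminus i))$, where $F\subseteq\xi$ is finite and nonempty, and $Y$ is $\omega$ or a finite intersection of sets already defined. There are fewer than $\mathfrak d$ of them, so some nondecreasing $r_\xi$ exceeds each of them infinitely often. If it exceeds the one given by $F$ and $Y$ at $i$, then $\min(Y\setminus i)\in Y\cap\bigcap_{\eta\in F}Y_{\eta\xi}$. So the recursion continues.

Let $\mathcal U$ be a nonprincipal ultrafilter containing all the $Y_{\eta\xi}$. Let $\mathcal J$ consist of the subsets of $\omega\times\omega$ whose projection to the first coordinate is not in $\mathcal U$. If $f_\zeta$ eventually dominates $r_\xi$, then $a_{f_\zeta}$ is a strict $\mathcal J$-bound of $\{a_{f_\eta}\colon\eta<\xi\}$. Countable subfamilies have $\subseteq_*$-upper bounds because the family is dominating.
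\end{proof}

\begin{theorem}\label{T.PC}
Let $n\geq1$ and assume $\PC_{\aleph_n}(G)$.
\begin{enumerate}
\item If $\mathfrak d=\aleph_n$, then $|\lim^n\bA[G]|\geq2^{\aleph_n}$.
\item If $\mathcal I$ is the ideal generated by the finite sets and a tower of length $\omega_n$, then $|\lim^n\bA_{\mathcal I}[G]|\geq2^{\aleph_n}$.
\end{enumerate}
\end{theorem}

\begin{proof}
In both cases there is an $n$-good cofinal family. For (1) this is Lemma~\ref{L.canjar}. For (2), the tower is $n$-good for the ideal of finite sets. Apply Proposition~\ref{P.frame} with $h=X$, Lemma~\ref{L.criterion}, and Theorem~\ref{facts}.
\end{proof}

For longer towers Goblot's theorem no longer supplies the trivializations needed in the recursion. As in \cite{CLH}, a square sequence does. Recall that $\square_\mu$ asserts the existence of clubs $C_\alpha\subseteq\alpha$ of order type at most $\mu$, for limit $\alpha<\mu^+$, such that $C_\beta=C_\alpha\cap\beta$ whenever $\beta\in\acc(C_\alpha)$. Here $\acc(C_\alpha)$ is the set of limit points of $C_\alpha$ below $\alpha$.

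\begin{theorem}\label{T.square}
Suppose $\mathfrak b=\mathfrak d=\mu^+$, and that $\square_\mu$ and $\PC_{\mu^+}(G)$ hold. Then $\lim^n\bA[G]\neq0$ for every $n\geq2$ with $\aleph_n\leq\mu^+$.
\end{theorem}

\begin{proof}
Let $\kappa=\mu^+$. A scale gives a tower $(g_\alpha\colon\alpha<\kappa)$ cofinal in $\{a_f\colon f\in\omega^\omega\}$. Put $D_\alpha=\{g_\beta\colon\beta<\alpha\}$ for $\alpha\leq\kappa$. Fix a $\square_\mu$-sequence, and choose $\theta\leq\mu$ for which
\[
S=\{\xi<\kappa\colon\cof(\xi)=\omega_{n-1}\text{ and }\otp(C_\xi)=\theta\}
\]
is stationary. Delete the first $\theta+1$ points from each $C_\alpha$ of order type greater than $\theta$. The sequence remains coherent, and now $\acc(C_\alpha)\cap S=\emptyset$ for all $\alpha$.

For $\xi\in S$, apply Proposition~\ref{P.frame} to a cofinal subtower of $D_\xi$ of length $\omega_{n-1}$, with the ideal of finite sets and $h=g_\xi$. By Theorem~\ref{facts}(2), the result is an $(n-1)$-frame $(b^\xi_\sigma\colon\sigma\in\cB_\xi)$ on $D_\xi$, and $\cB_\xi$ is large. Define $\cB$ and the $b_\tau$ by \eqref{eq.frame}. Then $\cB$ is large by Lemma~\ref{L.large}. By Lemma~\ref{L.criterion} and Theorem~\ref{facts}, it remains to show that this is a frame on $D_\kappa$.

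Fix values $e_\tau$, and start with $x=0$ on $D_\omega$. We recurse through the limit ordinals $\alpha$ with $\omega\leq\alpha<\kappa$. On reaching $\alpha$, the coherent family $x$ is defined on $D_\alpha$. We first find an $(n-1)$-family $y^\alpha$ on $D_\alpha$ such that
\[
\delta y^\alpha=x\text{ on }D_\alpha,\qquad y^\alpha\text{ extends }y^\beta\text{ for all }\beta\in\acc(C_\alpha).
\]
If $\alpha\notin S$ we let $z=0$, and if $\alpha\in S$ we choose a coherent $z$ satisfying \eqref{eq.twist} with $\xi=\alpha$ and $y=y^\alpha$. We then extend $y^\alpha+z$ by zero to a family $w^\alpha$ on $D_{\alpha+\omega}$, and set $x=\delta w^\alpha$ there. As before, $x$ takes the prescribed values. It remains to find $y^\alpha$.

If $\acc(C_\alpha)$ is unbounded in $\alpha$, take the union of the $y^\beta$ for $\beta\in\acc(C_\alpha)$. These extend one another by the coherence of the square sequence. Otherwise $\cof(\alpha)=\omega$, and Theorem~\ref{facts}(3) gives $y$ with $\delta y=x$ on $D_\alpha$. If $\acc(C_\alpha)$ is empty, let $y^\alpha=y$. If not, let $\beta$ be its largest element. The $(n-1)$-family $y-w^\beta$ on $D_{\beta+\omega}$ is coherent, so by Theorem~\ref{facts}(3) it equals $\delta v$ for some $v$. Extend $v$ by zero to $D_\alpha$, and let $y^\alpha=y-\delta v$. Then $\delta y^\alpha=x$ and $y^\alpha$ extends $w^\beta$. Since $\beta\notin S$, it extends $y^\beta$, and hence $y^\gamma$ for every $\gamma\in\acc(C_\alpha)$.
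\end{proof}

\section{The consistency results}\label{S.force}

Let $\mathbb B$ be the Boolean completion of an atomless $\sigma$-centered forcing notion. Fix ultrafilters $U_k$ on $\mathbb B$, for $k<\omega$, whose union is $\mathbb B\setminus\{0\}$. The map $p\mapsto\{k\colon p\in U_k\}$ is injective, so $|\mathbb B|\leq\mathfrak c$. As $\mathbb B$ is c.c.c., it preserves cardinals, cofinalities, and the value of $2^\lambda$ for every infinite $\lambda$. We write $\bv\varphi$ for the Boolean value of $\varphi$. In verifying $\PC$ we take $X=\omega$.

Let $\dot G$ be a name for an abelian group. The names for elements of $\dot G$, modulo forced equality, form an abelian group $\widehat G$ in the ground model. We identify names for elements of $\dot G^\omega$ with sequences in $\widehat G^\omega$. For a filter $F$ on $\mathbb B$, let $\widehat G/F$ be the quotient of $\widehat G$ by the subgroup $\{g\colon\bv{g=0}\in F\}$.

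\begin{lemma}\label{L.names}
Suppose that $\dot G$ is forced to be infinite, or that $\mathbb B$ is the Cohen algebra and $\dot G$ is forced to be nonzero. There is a countable set $\mathcal F$ of filters on $\mathbb B$ with the following property. For every name $\dot b$ for an infinite subset of $\omega$, there are $R\subseteq\mathcal F\times\omega$ and $e_s\in\widehat G^\omega$, for $s\in2^\omega$, such that:
\begin{enumerate}
\item if $(F,j)\in R$, then $\bv{j\in\dot b}\in F$, and the elements $e_s(j)$, for $s\in2^\omega$, have pairwise distinct images in $\widehat G/F$;
\item for all $p>0$ and $m<\omega$ there is $(F,j)\in R$ with $p\in F$ and $j\geq m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that $\dot G$ is forced to be infinite, and let $\mathcal F=\{U_k\colon k<\omega\}$. Call a name $\dot\nu$ for a natural number \emph{infinite at $U_k$} if $\bv{\dot\nu>i}\in U_k$ for every $i<\omega$. Since $\mathbb B$ is atomless, it has a maximal antichain disjoint from $U_k$. Enumerate this countable antichain, and let $\dot\nu_k$ name the index of its member in the generic filter. Then $\dot\nu_k$ is infinite at $U_k$.

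Fix a name $\dot\iota$ for an injection of $2^{<\omega}$ into $\dot G$. Given $\dot b$, define names
\[
\dot\ell_j=\max\{\dot\nu_0,\dots,\dot\nu_j,\min(\dot b\setminus(j+1))\},\qquad e_s(j)=\dot\iota(s\res\dot\ell_j).
\]
Let $R$ be the set of pairs $(U_k,j)$ such that $\bv{j\in\dot b}\in U_k$ and $\dot\ell_j$ is infinite at $U_k$. If $s(i)\neq s'(i)$, then $\bv{e_s(j)\neq e_{s'}(j)}\geq\bv{\dot\ell_j>i}$. This proves (1).

For (2), choose $j_0\geq m$ with $p\wedge\bv{j_0\in\dot b}>0$, and choose $k$ such that this element lies in $U_k$. The set $Z=\{j\colon\bv{j\in\dot b}\in U_k\}$ contains $j_0$. If $Z$ is infinite, take $j\in Z$ with $j\geq k,m$. Then $\dot\ell_j$ is forced to be at least $\dot\nu_k$, so $(U_k,j)\in R$. If $Z$ is finite, take $j=\max Z$. Since $U_k$ is an ultrafilter, $\bv{\dot b\cap(j,i]=\emptyset}\in U_k$ for every $i>j$. Thus $\min(\dot b\setminus(j+1))$ is infinite at $U_k$, and again $(U_k,j)\in R$.

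Now suppose $\mathbb B$ is the Cohen algebra, and let $\dot g$ name a nonzero element of $\dot G$. List a countable dense set $P$ as $(p_k\colon k<\omega)$, with each element repeated infinitely often. Let $\mathcal F$ consist of the principal filters $F_q$ generated by $q\in P$. Given $\dot b$, choose $j_0<j_1<\cdots$ and $q_k\in P$ with $q_k\leq p_k\wedge\bv{j_k\in\dot b}$. Choose an infinite antichain $(q_{k,i}\colon i<\omega)$ below $q_k$. Let $e_s(j_k)$ equal $\dot g$ on $\bigvee_{s(i)=1}q_{k,i}$ and $0$ on the complement, and let $e_s(j)=0$ for all other $j$. Then $R=\{(F_{q_k},j_k)\colon k<\omega\}$ satisfies (1) and (2).
\end{proof}

\begin{theorem}\label{T.forcePC}
Every atomless $\sigma$-centered forcing notion forces that $\PC_{\mathfrak c}(G)$ holds for every infinite abelian group $G$. Adding one Cohen real forces it for every nonzero abelian group $G$.
\end{theorem}

\begin{proof}
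Let $\dot G$ and $\mathcal F$ be as in Lemma~\ref{L.names}. Since the value of $\mathfrak c$ is preserved, it suffices to consider a sequence $(\dot b_t\colon t<\mathfrak c)$ of names for infinite subsets of $\omega$. For each $t$, fix $R_t$ and $(e^t_s\colon s\in2^\omega)$ given by the lemma.

Every abelian group embeds in a divisible group, and hence in a direct sum of countable groups. Fix such an embedding of $\widehat G/F$ for each $F\in\mathcal F$, using disjoint index sets for different $F$. For $g\in\widehat G$, let $\supp_F(g)$ be the finite set of coordinates at which its image is nonzero.

By recursion on $t<\mathfrak c$, we choose $e^t\in\widehat G^\omega$ and pairwise disjoint countable sets $I_t$ of coordinates such that
\begin{equation}\label{eq.fresh}
\supp_F(e^t(j))\cap I_t\neq\emptyset\qquad\text{for all }(F,j)\in R_t.
\end{equation}
At stage $t$, let $I=\bigcup_{t'<t}I_{t'}$ and $\lambda=|t|+\aleph_0<\mathfrak c$. In each of our direct sums, at most $\lambda$ elements have support contained in $I$. By Lemma~\ref{L.names}(1), for each $(F,j)\in R_t$ there are at most $\lambda$ reals $s$ with $\supp_F(e^t_s(j))\subseteq I$. Since $R_t$ is countable, some $s$ avoids all these exceptional sets. Put
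\[
e^t=e^t_s,\qquad I_t=\bigcup_{(F,j)\in R_t}\supp_F(e^t(j))\setminus I.
\]

Now define subgroups of $\widehat G^\omega$ by
\[
\widehat N_t=\{\psi\colon\supp_F(\psi(j))\cap I_t=\emptyset\text{ for all }F\in\mathcal F\text{ and }j<\omega\}.
\]
For a given $\psi$, the union of the sets $\supp_F(\psi(j))$ is countable. As the $I_t$ are disjoint, $\psi\in\widehat N_t$ for all but countably many $t$.

We claim that every $\psi\in\widehat N_t$ is forced to differ from $e^t$ at infinitely many points of $\dot b_t$. Otherwise, there are $m$ and a condition $p>0$ forcing that they agree on $\dot b_t\setminus m$. Choose $(F,j)\in R_t$ with $p\in F$ and $j\geq m$. Then
\[
\bv{\psi(j)=e^t(j)}\geq p\wedge\bv{j\in\dot b_t}\in F.
\]
Hence $\supp_F(\psi(j))=\supp_F(e^t(j))$, which contradicts \eqref{eq.fresh}.

In the generic extension, evaluation of names is a homomorphism from the ground model group $\widehat G^\omega$ onto $G^\omega$. Let $N_t$ be the image of $\widehat N_t$. Every element of $G^\omega$ lies in all but countably many $N_t$. By the claim, the image of $N_t$ in $Q(b_t)$ omits the class of the evaluation of $e^t$.
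\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.main}]
Work in the extension, and suppose $\mathfrak d=\aleph_n$. Then $\aleph_n\leq\mathfrak c$, so Theorems~\ref{T.forcePC} and~\ref{T.PC} give $|\lim^n\bA|\geq2^{\aleph_n}$. For the reverse inequality, a cofinal family of size $\aleph_n$ carries at most $\mathfrak c^{\aleph_n}=2^{\aleph_n}$ integer-valued $n$-families.
\end{proof}

In the next corollary we use the standard fact that a finite support iteration of $\sigma$-centered forcing notions, of length less than $\mathfrak c^+$, is $\sigma$-centered (see \cite{Tall}).

\begin{corollary}
Let $n\geq1$.
\begin{enumerate}
\item If $\mathfrak d=\mathfrak c=\aleph_n$, then adding one Cohen real forces $\lim^n\bA[G]\neq0$ for every nonzero abelian group $G$.
\item If $\mathfrak c\geq\aleph_n$, then the finite support iteration of Hechler forcing of length $\omega_n$ preserves cardinals and the continuum function, and forces $\mathfrak b=\mathfrak d=\aleph_n$ and $\lim^n\bA\neq0$.
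\item It is relatively consistent with $\ZFC$ that $\MA(\sigma\text{-centered})$ holds, $\mathfrak c=\aleph_n$, and $\lim^n\bA\neq0$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), by Theorems~\ref{T.forcePC} and~\ref{T.PC} we need only check that a Cohen real does not lower $\mathfrak d$. List the conditions as $(p_k\colon k<\omega)$. For a name $\dot f$ for an element of $\omega^\omega$, let $v(k,i)$ be a value forced on $\dot f(i)$ by some extension of $p_k$. Any ground model function eventually dominated by $\dot f$ is eventually dominated by $i\mapsto\max_{k\leq i}v(k,i)$. So a dominating family in the extension yields one of no greater size in the ground model.

The iteration in (2) is atomless and $\sigma$-centered, and it adds a scale of length $\omega_n$. For (3), start from $2^{\aleph_0}=2^{\aleph_{n-1}}=\aleph_n$. The usual iteration of length $\omega_n$ forcing $\MA(\sigma\text{-centered})$ is then atomless and $\sigma$-centered, and it forces $\mathfrak d=\mathfrak c=\aleph_n$. In both cases Theorem~\ref{T.main} applies.
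\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.all}]
Let $\kappa=\aleph_{\omega+1}$. Adding $\kappa$ Cohen reals to $L$ gives a model of $\mathfrak c=\kappa$ and $\square_{\aleph_\omega}$, which we take as ground model.

Bannister and Moore \cite[Theorem~1.2 and Definition~2.1]{BM} associate with the well-order $\kappa$ a c.c.c.\ forcing notion $\mathbb P$ which adds a scale of length $\kappa$ and forces $\lim^1\bA\neq0$. It is atomless, since it adds a dominating real. We check that it is $\sigma$-centered.

A condition $p$ consists of a finite set $F_p\subseteq\omega\times\omega$, a finite set $D_p\subseteq\kappa$, and, for each $\xi\in D_p$, a working part and a name for a Hechler side function. The working part is a stem in $\omega^{<\omega}$ together with a function $F_p\to\zet$, so it ranges over a fixed countable set $W$. Suppose finitely many conditions have the same $F_p$ and have equal working parts at common coordinates. They then have a common extension, obtained by taking the union of the working parts and the pointwise maximum of the side functions at each coordinate. Since $\kappa\leq\mathfrak c$, the product space $W^\kappa$ is separable. Thus countably many functions $\kappa\to W$ suffice to extend all finite partial functions from $\kappa$ to $W$. Sorting conditions by $F_p$ and by such a function shows that $\mathbb P$ is $\sigma$-centered.

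In the extension by $\mathbb P$ we have $\mathfrak b=\mathfrak d=\mathfrak c=\kappa$, $\square_{\aleph_\omega}$, and $\lim^1\bA\neq0$. Theorems~\ref{T.forcePC} and~\ref{T.square} give $\lim^n\bA\neq0$ for all $n\geq2$.
\end{proof}

\begin{remark*}
When $\mathfrak d>\aleph_\omega$, some hypothesis beyond $\PC_{\mathfrak c}(\zet)$ is necessary. All higher limits of $\bA$ vanish after adding $\beth_\omega$ Cohen reals \cite{BHLH}, and that model is an extension of an intermediate model by one Cohen real.
\end{remark*}

\section{Adding a random real}\label{S.random}

In this section $G=\zet$. We begin with the inductive step of Goblot's theorem.

\begin{lemma}\label{L.step}
Let $k\geq1$. If $D$ has a well-ordering such that $H^k(D')=0$ for every proper initial segment $D'$, then $H^{k+1}(D)=0$.
\end{lemma}

\begin{proof}
Let $x$ be a coherent $(k+1)$-family on $D$. We define $y$ with $\delta y=x$ along the well-ordering, taking unions at limits. Suppose $y$ is defined on the set $D'$ of predecessors of $g$. For $\sigma\in(D')^k$, let $z_\sigma$ equal $y_\sigma-x_{g\cat\sigma}$ on $g\cap\bigcap\sigma$, and $0$ on the rest of $\bigcap\sigma$. Inside $g$ we have $(\delta z)_\tau=(\delta x)_{g\cat\tau}=0$, so $z$ is coherent. Write $z=\delta v$. Put $y_{g\cat\rho}=v_\rho\res(g\cap\bigcap\rho)$ for $\rho\in(D')^{k-1}$, and extend by alternation. Then $(\delta y)_{g\cat\sigma}=y_\sigma-z_\sigma=x_{g\cat\sigma}$ on $g\cap\bigcap\sigma$.
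\end{proof}

Represent a coherent $2$-family on $D$ by functions $\varphi_{ab}\colon a\cap b\to\zet$ with $\varphi_{ba}=-\varphi_{ab}$. A \emph{correction} of $\varphi$ on $F\subseteq D$ is a sequence of functions $\theta_{ab}=_*\varphi_{ab}$, for $a,b\in F$, such that
\begin{equation}\label{eq.exact}
\theta_{ab}(j)+\theta_{bc}(j)=\theta_{ac}(j)\qquad\text{for all }a,b,c\in F\text{ and all }j\in a\cap b\cap c.
\end{equation}
Let $F_j=\{a\in F\colon j\in a\}$. Equation \eqref{eq.exact} says that for each $j$ there is $u_j\colon F_j\to\zet$, unique up to an additive constant, with $\theta_{ab}(j)=u_j(b)-u_j(a)$. In particular, a correction on all of $D$ yields a trivialization of $\varphi$, given by $\psi_a(j)=u_j(a)$.

\begin{lemma}\label{L.amalg}
Let $\theta$ and $\theta'$ be corrections of $\varphi$ on finite sets $F$ and $F'$. If they agree on $F\cap F'$, then some correction on $F\cup F'$ extends both.
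\end{lemma}

\begin{proof}
For all but finitely many $j$, both $\theta$ and $\theta'$ agree with $\varphi$ at $j$, and $\varphi$ satisfies \eqref{eq.exact} at $j$ on $F\cup F'$. At these points use the values of $\varphi$. At any other $j$, take functions $u_j$ and $u'_j$ for $\theta$ and $\theta'$ as above. They differ by a constant on $F_j\cap F'_j$, so we may assume they agree there. Use the differences of the function $u_j\cup u'_j$.
\end{proof}

Taking $F'$ to be a singleton, we see that corrections exist on all finite sets and extend to larger finite sets.

Let $\mathbb M$ be the Lebesgue measure algebra of $[0,1]$, with measure $\mathrm m$. Following the approach of Laver \cite{Laver}, we apply Martin's Axiom in the ground model to approximations of a name.

\begin{proposition}\label{P.random}
Assume $\MA_{\aleph_2}$, and let $D\subseteq\mathcal P(X)$ be a ground model family of size at most $\aleph_2$. Then $\mathbb M$ forces $H^2(D)=0$.
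\end{proposition}

\begin{proof}
Let $\dot\varphi$ be forced to represent a coherent $2$-family on $D$. Let $\mathbb Q$ consist of the triples $p=(F_p,\dot\theta^p,\varepsilon_p)$, where $F_p\subseteq D$ is finite, $\dot\theta^p$ is forced to be a correction of $\dot\varphi$ on $F_p$, and $\varepsilon_p$ is a positive rational. Put $q\leq p$ if $F_p\subseteq F_q$ and
\[
\mathrm m\bv{\dot\theta^q\res F_p\neq\dot\theta^p}\leq\varepsilon_p-\varepsilon_q.
\]
This relation is reflexive and transitive.

We show that $\mathbb Q$ is c.c.c. Given uncountably many conditions, we may assume that they have the same $\varepsilon$ and that the sets $F_p$ form a $\Delta$-system with root $R$. A correction on $R$ is determined by its difference from $\varphi$, which lies in the countable ground model set $\prod_{a,b\in R}\zet^{(a\cap b)}$. Since $\mathbb M$ is separable in the measure metric, the names for corrections on $R$ form a separable space for the pseudometric $\mathrm m\bv{\dot\theta\neq\dot\theta'}$. Hence two of our conditions $p,q$ satisfy
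\[
\mathrm m\bv{\dot\theta^p\res R\neq\dot\theta^q\res R}\leq\varepsilon/2.
\]
By Lemma~\ref{L.amalg}, there is a name $\dot\theta$ for a correction on $F_p\cup F_q$ which extends $\dot\theta^p$ and $\dot\theta^q$ whenever these agree on $R$. Then $(F_p\cup F_q,\dot\theta,\varepsilon/2)$ extends both $p$ and $q$.

For finite $F\subseteq D$ and $i<\omega$, the set $E_{F,i}=\{p\colon F\subseteq F_p,\ \varepsilon_p<2^{-i}\}$ is dense. Let $\Gamma$ be a filter meeting all these sets. If $p,q\in\Gamma$ and $a,b\in F_p\cap F_q$, a common extension shows that
\[
\mathrm m\bv{\dot\theta^p_{ab}\neq\dot\theta^q_{ab}}\leq\varepsilon_p+\varepsilon_q.
\]
For $a,b\in D$, choose $p_i\in\Gamma\cap E_{\{a,b\},i}$. By the Borel--Cantelli lemma, the sequence $(\dot\theta^{p_i}_{ab}\colon i<\omega)$ is forced to be eventually constant. Let $\dot\theta_{ab}$ name its eventual value. It is forced that $\dot\theta_{ab}=_*\dot\varphi_{ab}$. Moreover $\mathrm m\bv{\dot\theta_{ab}\neq\dot\theta^p_{ab}}\leq\varepsilon_p$ whenever $p\in\Gamma$ and $a,b\in F_p$.

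For a fixed triple $a,b,c$, equation \eqref{eq.exact} therefore fails for $\dot\theta$ with probability at most $3\varepsilon_p$, for every $p\in\Gamma$ with $a,b,c\in F_p$. This probability must be $0$. So $\dot\theta$ is forced to be a correction on $D$, and $\dot\varphi$ is forced to be trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.random}]
For every $k\geq2$ and every ground model family $D$ of size at most $\aleph_k$, the algebra $\mathbb M$ forces $H^k(D)=0$. For $k=2$ this is Proposition~\ref{P.random}. The inductive step is Lemma~\ref{L.step}, applied in the extension to a ground model well-ordering of $D$ of type $|D|$.

Since $\mathbb M$ is c.c.c.\ and $\omega^\omega$-bounding, it preserves $\mathfrak d=\aleph_n$, and a ground model dominating family of size $\aleph_n$ remains dominating. Let $D$ consist of the corresponding sets $a_f$. By Theorem~\ref{facts}, $\lim^n\bA\cong H^n(D)=0$ in the extension.
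\end{proof}

\end{document}
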